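\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\overline{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Free Exponential Families from Affine Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free exponential families, Cauchy-Stieltjes kernel, variance function}
\subjclass[2020]{60E10; 46L54}

\begin{document}

\begin{abstract}
Bryc proved that, near the mean of the generating measure, free exponential
families are exactly the families built from the kernel $1/(1-\theta x)$.
We give a simpler proof. The generating measure has an affine density with
respect to each member of the family, and two integrations identify this
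density. The parametrization by the mean and both implications follow from this
observation.
\end{abstract}
\maketitle

\section{Introduction}

Natural exponential families have a counterpart in free probability that can be
described in two ways. Bryc and Ismail \cite[Section 4]{BI} defined a free
exponential family by writing its densities in terms of a prescribed variance
function. Bryc \cite{Bryc} started instead from a measure, and applied
Weso\l owski's construction of kernel families \cite{Wes} to the
Cauchy-Stieltjes kernel. His main result \cite[Theorem 3.1]{Bryc} says that the
two descriptions agree locally, and that the generating measure can be recovered
from its mean and the variance function. For the theory that grew out of this
result, see \cite{BFH,BFM,BH} and the survey \cite{Fak}.

The proof in \cite{Bryc} is a sequence of calculations. It expresses the mean
through the normalizing constant, differentiates this expression, and rewrites
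the numerator as a variance to obtain monotonicity. It then evaluates a second
moment, and substitutes the results into the free exponential density to check
that the kernel comes out. The only later proof known to us,
\cite[Sections 2 and 3]{BH}, adapts these steps to supports bounded on one side.

In this note we replace these calculations by a single observation. The density
of the generating measure with respect to a member of the family is an affine
function, and Lemma \ref{L} gives its slope and a point on its graph. The
point-slope equation of this line is the formula that defines a free exponential
family, so the formula need not be known in advance. The slope also yields the
parametrization by the mean, and the same lemma identifies the means in the
converse; see Theorem \ref{T}. The other tools are standard, and are implicit in
the earlier proof as well: the inverse function and identity theorems for
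analytic functions, and the fact that moments determine a compactly supported
measure.

The closest earlier idea is in \cite[Sections 3 and 4]{BI}. For a centered
generating measure, the case $q=0$ of the difference equation used there is the
same affine relation, and the mean and variance of a given free exponential
family are deduced from it. Our contribution is to use the relation while its
coefficients are still unknown. For uniqueness we keep the argument of
\cite{BI,Bryc}. Lemma \ref{L} itself is a familiar fact, being a form of the
normal equations of linear regression, or of the formula for the mean of a
size-biased law (see \cite{AGK} for size bias). Weights of the form
$1/(1+\lambda(x-m))$ are also well known from Owen's empirical likelihood
\cite{Owen}.

\section{Kernel Families and Affine Densities}\label{S2}

A probability measure is called non-degenerate if it is not concentrated at one
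point.

\begin{definition}[\cite{Bryc}]
Let $\nu$ be a non-degenerate probability measure on $\RR$ with compact support,
and let $\Theta\ni0$ be an open interval such that $1-\theta x>0$ for all
$\theta\in\Theta$ and $x\in\operatorname{supp}\nu$. The Cauchy-Stieltjes family
of $\nu$ consists of the probability measures
\begin{equation}\label{P}
P_\theta(dx)=\frac{\nu(dx)}{M(\theta)(1-\theta x)},\quad\theta\in\Theta,
\qquad\text{where } M(\theta)=\int\frac{\nu(dx)}{1-\theta x}.
\end{equation}
\end{definition}

We will use \eqref{P} in the form
\begin{equation}\label{back}
\nu(dx)=M(\theta)(1-\theta x)\,P_\theta(dx),
\end{equation}
to which the following lemma applies.

\begin{lemma}\label{L}
Let $\nu$ and $Q$ be compactly supported probability measures with means $m_0$
and $\om$, and let $v$ be the variance of $Q$. If $\nu(dx)=\ell(x)Q(dx)$, where
$\ell$ is an affine function with slope $s$, then
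\begin{equation}\label{line}
\ell(\om)=1\qquad\text{and}\qquad sv=m_0-\om.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell(x)=\ell(\om)+s(x-\om)$ and $\int(x-\om)\,Q(dx)=0$, we have
\[
1=\int\ell(x)\,Q(dx)=\ell(\om),\qquad
m_0-\om=\int(x-\om)\ell(x)\,Q(dx)=sv.\qedhere
\]
\end{proof}

\subsection{The mean as a parameter}

Write $m(\theta)$ and $v(\theta)$ for the mean and the variance of $P_\theta$,
so that $m_0=m(0)$ is the mean of $\nu$. As $P_\theta$ and $\nu$ have the same
support, $v(\theta)>0$. Expanding $1/(1-\theta x)$ in a geometric series shows
that $M$, $m$ and $v$ are analytic near $0$, and that the Taylor coefficients of
$M$ are the moments of $\nu$.

The slope in \eqref{back} is $-\theta M(\theta)$, so Lemma \ref{L} gives
\begin{equation}\label{slope}
m(\theta)-m_0=\theta M(\theta)v(\theta).
\end{equation}
Hence $m'(0)=v(0)>0$. By the inverse function theorem, $\theta\mapsto m(\theta)$
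maps a small open interval $\Theta_0\subset\Theta$ around $0$ onto an interval
$(A,B)\ni m_0$, with an analytic inverse $\psi$. The variance function of the
family is
\begin{equation}\label{V}
V(m)=v(\psi(m)),\qquad m\in(A,B).
\end{equation}

\section{Equivalence with free exponential families}

\begin{definition}[\cite{BI,Bryc}]
Let $\nu$ be a compactly supported probability measure with mean $m_0$, and let
$V$ be a positive function on an open interval around $m_0$. If
\begin{equation}\label{Q}
Q_m(dx)=\frac{V(m)}{V(m)+(m-m_0)(m-x)}\,\nu(dx)
\end{equation}
is a probability measure for each $m$ in this interval, then $\{Q_m\}$ is called
the free exponential family with generating measure $\nu$ and variance function
$V$.
\end{definition}

We write $G_\nu(z)=\int(z-x)^{-1}\nu(dx)$ for the Cauchy-Stieltjes transform.

\begin{theorem}[{\cite[Theorem 3.1]{Bryc}}]\label{T}\leavevmode
\begin{enumerate}
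\item[(i)] Let $\nu$ be a non-degenerate compactly supported probability measure
with mean $m_0$. Then the variance function \eqref{V} is analytic and strictly
positive on an interval $(A,B)\ni m_0$, and for each $m\in(A,B)$ the measure
$P_{\psi(m)}$ is given by \eqref{Q}.

\item[(ii)] Let $V$ be any analytic, strictly positive function on an open
interval $I\ni m_0$. Let $\nu$ be any probability measure with mean $m_0$ for
which \eqref{Q} is a probability measure for every $m\in I$. Then $\nu$ has
compact support, is non-degenerate, and for $m\in I\setminus\{m_0\}$ satisfies
\begin{equation}\label{G}
G_\nu(z)=\frac{m-m_0}{V(m)},\qquad\text{where } z=m+\frac{V(m)}{m-m_0}.
\end{equation}
This relation determines $\nu$ uniquely. Moreover, for all $m$ in a neighborhood
$R$ of $m_0$, the measure $Q_m$ is the member $P_{\psi(m)}$ of the
Cauchy-Stieltjes family of $\nu$, and $z=1/\psi(m)$ if $m\ne m_0$.
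\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function $V=v\circ\psi$ is analytic because $v$ and $\psi$ are, and
positive because $v$ is. By Lemma \ref{L}, the affine density of $\nu$ with
respect to $P_{\psi(m)}$ has value $1$ at $m$ and slope $(m_0-m)/V(m)$. It is
therefore
\begin{equation}\label{ell}
\ell_m(x)=1+\frac{(m-m_0)(m-x)}{V(m)},
\end{equation}
and $1/\ell_m$ is the density in \eqref{Q}.

\smallskip
(ii) Since $Q_{m_0}=\nu$, we consider only $m\neq m_0$. Define $\ell_m$ by
\eqref{ell} with the given $V$, that is,
\begin{equation}\label{root}
\ell_m(x)=\frac{m-m_0}{V(m)}\,(z-x).
\end{equation}
The hypothesis says that $\ell_m>0$ holds $\nu$-almost everywhere and that
$\int\ell_m^{-1}\,d\nu=1$. The second condition is \eqref{G}. The first bounds
the support of $\nu$ from above when $m>m_0$ and from below when $m<m_0$, so the
support is compact.

Now $\nu=\ell_mQ_m$, and $\ell_m$ takes the value $1$ only at $m$. By Lemma
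\ref{L}, the mean of $Q_m$ is $m$. In particular $Q_m\ne\nu$, so $\nu$ is not a
point mass, and Section \ref{S2} applies to it.

As $m\to m_0$ we have $|z|\to\infty$, so $\theta=1/z$ lies in $\Theta_0$ for $m$
close to $m_0$. By \eqref{root}, the probability measures $Q_m$ and $P_\theta$
are then proportional, hence equal. Comparing their means gives
$\theta=\psi(m)$.

Finally, \eqref{G} prescribes $M(1/z)=zG_\nu(z)$, in terms of $m_0$ and $V$
alone, at non-zero points $1/z$ that tend to $0$. By the identity theorem this
fixes the Taylor coefficients of $M$. These are the moments of $\nu$, and by the
Weierstrass approximation theorem they determine $\nu$.
\end{proof}

The two remarks below are not needed for the theorem.

\begin{remark}
For $Q=P_\theta$ and $\theta\ne0$, the identities \eqref{line} are equivalent to
the formulas for the mean and the variance computed in \cite{Bryc}. In the form
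\eqref{slope} there is no division by $\theta$, and one sees at once that
$m'(0)\ne0$, which is what the analyticity of $\psi$ at $m_0$ requires. For
$Q=Q_m$ in part (ii), the second identity shows that $Q_m$ has variance $V(m)$
for every $m\in I\setminus\{m_0\}$. The case $m=m_0$ follows by continuity.
\end{remark}

\begin{remark}
Part (ii) remains true for an arbitrary function $V:I\to(0,\infty)$. Indeed, the
first two paragraphs of its proof use no regularity of $V$, and the third can be
replaced as follows. Take $m\in I\setminus\{m_0\}$ and any $\theta\in\Theta$
with $m(\theta)=m$, and put $\ell(x)=M(\theta)(1-\theta x)$. Both $\ell$ and
$\ell_m$ equal $1$ at $m$, which is the common mean of $P_\theta$ and $Q_m$.
Thus
\[
\int\frac{(\ell-\ell_m)^2}{\ell\,\ell_m}\,d\nu
=\int\ell\,dQ_m+\int\ell_m\,dP_\theta-2=0.
\]
Since $\nu$ is non-degenerate, the two affine functions agree at two points, and
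so everywhere. Hence $Q_m=P_\theta$ and $z=1/\theta$. We may therefore take
$R=I\cap(A,B)$. As $1/z=\psi(m)\to0$ when $m\to m_0$, the proof of uniqueness is
unchanged.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AGK}
R.~Arratia, L.~Goldstein, and F.~Kochman.
\newblock Size bias for one and all.
\newblock {\em Probab. Surv.}, 16:1--61, 2019.
\newblock arXiv:1308.2729.

\bibitem{Bryc}
W.~Bryc.
\newblock Free exponential families as kernel families.
\newblock {\em Demonstratio Math.}, 42(3):657--672, 2009.
\newblock arXiv:math/0601273.

\bibitem{BFH}
W.~Bryc, R.~Fakhfakh, and A.~Hassairi.
\newblock On {C}auchy-{S}tieltjes kernel families.
\newblock {\em J. Multivariate Anal.}, 124:295--312, 2014.
\newblock arXiv:1210.2674.

\bibitem{BFM}
W.~Bryc, R.~Fakhfakh, and W.~M{\l}otkowski.
\newblock Cauchy-{S}tieltjes families with polynomial variance functions and
generalized orthogonality.
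\newblock {\em Probab. Math. Statist.}, 39(2):237--258, 2019.
\newblock arXiv:1708.05343.

\bibitem{BH}
W.~Bryc and A.~Hassairi.
\newblock One-sided {C}auchy-{S}tieltjes kernel families.
\newblock {\em J. Theoret. Probab.}, 24(2):577--594, 2011.
\newblock arXiv:0906.4073.

\bibitem{BI}
W.~Bryc and M.~E.~H. Ismail.
\newblock Approximation operators, exponential, $q$-exponential, and free
exponential families.
\newblock Preprint, arXiv:math/0512224, 2005.

\bibitem{Fak}
R.~Fakhfakh.
\newblock A survey on the effects of free and boolean convolutions on
{C}auchy-{S}tieltjes kernel families.
\newblock {\em Probab. Surv.}, 19:404--449, 2022.

\bibitem{Owen}
A.~B. Owen.
\newblock Empirical likelihood ratio confidence intervals for a single
functional.
\newblock {\em Biometrika}, 75(2):237--249, 1988.

\bibitem{Wes}
J.~Weso{\l}owski.
\newblock Kernel families.
\newblock Unpublished manuscript, 1999, as cited in \cite{Bryc}.

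\end{thebibliography}
\end{document}
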